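\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{An elementary proof that the theory of nonabelian\\ free groups has no model companion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kharlampovich and Sklinos proved that the theory of nonabelian free groups has no model companion. They used uniform small cancellation for actions on trees and the implicit function theorem over free groups. We give a short, self-contained proof that uses neither. It works with reduced words: we insert a new letter next to each occurrence of a subword chosen by the pigeonhole principle.
\end{abstract}

\section{Introduction}

We use the language $\{\cdot,{}^{-1},1\}$, and formulas have no parameters. A \emph{model companion} of a theory $T$ is a model complete theory with the same universal consequences as $T$. Let $F_2$ be the free group of rank two.

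\begin{theorem}[Kharlampovich--Sklinos \cite{KS1}]\label{main}
The theory of nonabelian free groups has no model companion. More generally, this holds for every theory whose universal consequences are exactly the universal sentences true in $F_2$.
\end{theorem}

The second statement contains the first, because every nonabelian free group contains $F_2$ and every free group of finite rank embeds in $F_2$. It also covers the theory of any nonabelian limit group, since such a group satisfies the same universal sentences as $F_2$ \cite{Rem}.

\paragraph{Previous work.}
The proof in \cite{KS1} reduces the theorem to a finite test for existential formulas, and derives that test from two substantial results.
\begin{enumerate}
\item Finitely many fixed words produce a small cancellation element from any noncommuting pair. This is deduced from the work of Casals-Ruiz, Garreta and de la Nuez Gonz\'alez on groups acting on trees \cite{CGN}.
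\item A system of equations and inequations that is solvable at a sufficiently small cancellation element has a formal solution. This is a version of the implicit function theorem \cite{KM,Sela}, which goes back to Merzlyakov \cite{Mer}. It is quoted in \cite{KS1} without proof.
\end{enumerate}
In \cite{KS2}, Kharlampovich and Sklinos extend the theorem to non-elementary torsion-free hyperbolic groups, using hyperbolic versions of the same two ingredients. We know of no other proof of Theorem~\ref{main}, and we do not treat the hyperbolic case here.

\paragraph{What is new.}
We remove both ingredients by proving the finite test directly, with explicit words and an explicit bound. For $N\ge4$, define
\[
w_N(a,b)=q\,p^4\,q\,p^5\,q\cdots q\,p^N\,q,
\qquad\text{where } p=aab,\quad q=aba.
\]

\begin{proposition}\label{test}
Let $\theta(x)=\exists\bar y\,\psi(x,\bar y)$, where $\psi$ is quantifier-free and has $k$ occurrences of the multiplication symbol. Put $N=6k+4$. If $a,b$ are noncommuting elements of a free group $F$, then
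\[
F\models\theta(w_N(a,b))\wedge\theta(w_N(a,b^{-1}))
\quad\Longrightarrow\quad
F*\langle z\rangle\models\theta(z).
\]
\end{proposition}

The point of the choice of $p$ and $q$ is that, after a simple normalization, they are distinct reduced words \emph{of the same length} that multiply without cancellation. This makes the argument independent of the lengths of $a$ and $b$.

The only outside result we use, beyond the basic properties of free groups, is Robinson's criterion: modulo a model complete theory, every formula is equivalent to an existential formula \cite[\S3.5]{CK}.

\paragraph{Sources of the ideas.}
The deduction of Theorem~\ref{main} from a finite test, using nonsquares, is due to \cite{KS1}. We reproduce it in Section~\ref{end}. Inserting a variable into marked subwords of the form $ba^ib$ is the idea behind Merzlyakov's theorem; see its proof in \cite{KM}. Products of powers with distinct exponents are also used in \cite{CGN,KS2}. Lemma~\ref{insert} is a noncommutative form of the counting arguments of Rhemtulla \cite{Rhe} and Brooks \cite{Bro}, and related word-replacement maps appear in \cite{HS}.

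\section{Proof of Proposition~\ref{test}}

Fix a basis of $F$ and identify the elements of $F$ with reduced words.

\begin{lemma}\label{normal}
Let $a,b\in F$ be nontrivial. After conjugating $a$ and $b$ simultaneously, and possibly replacing $b$ by $b^{-1}$, there is no cancellation in any of the products $aa$, $ab$, $ba$.
\end{lemma}

\begin{proof}
Conjugate so that $a$ is cyclically reduced and, subject to this, $b$ is as short as possible. Let $\alpha,\alpha',\beta,\beta'$ be the first letters of $a,a^{-1},b,b^{-1}$. Then $\alpha\ne\alpha'$, and $aa$ has no cancellation. If neither $b$ nor $b^{-1}$ works, then
\[
(\beta=\alpha'\ \text{ or }\ \beta'=\alpha)
\qquad\text{and}\qquad
(\beta'=\alpha'\ \text{ or }\ \beta=\alpha).
\]
Since $\alpha\neq\alpha'$, this forces $\beta=\beta'\in\{\alpha,\alpha'\}$. But then $\beta^{-1}a\beta$ is a cyclic permutation of $a$, and $\beta^{-1}b\beta$ is shorter than $b$. This contradicts minimality.
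\end{proof}

The hypothesis of Proposition~\ref{test} is unchanged by simultaneous conjugation and by inverting $b$. So we may assume that $a,b$ satisfy the conclusion of Lemma~\ref{normal}. Then $p=aab$ and $q=aba$ are reduced words of the same length $m$, and $p\ne q$ because $ab\ne ba$. Every positive word in $p$ and $q$ is reduced as written, since no two factors $b$ are adjacent. In particular, so is $w=w_N(a,b)$.

View a reduced word as an interval of the real line in which each letter has length one. For $i\ge4$, put $u_i=qp^iq$. An \emph{$i$-marker} in a reduced word is an occurrence of $u_i$ or $u_i^{-1}$, and a \emph{marker} is an $i$-marker for some $i\ge4$. The \emph{core} of a marker is its middle part $p^{\pm i}$, obtained by removing $m$ letters from each end.

\begin{lemma}\label{markers}
\leavevmode
\begin{enumerate}
\item[(a)] Two markers in a reduced word coincide if their cores overlap in at least $m$ letters.
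\item[(b)] Each point of a reduced word lies in at most two markers.
\item[(c)] For $4\le i\le N$, the only $i$-marker in $w$ is the occurrence of $qp^iq$ displayed in its definition.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call an interval of letters \emph{periodic} if any two of its letters at distance $m$ are equal. If two periodic intervals overlap in at least $m$ letters, their union is periodic, since two letters of the union at distance $m$ lie together in one of them. Hence each core lies in a unique maximal periodic interval, its \emph{run}, and two cores that overlap in at least $m$ letters have the same run.

It remains to see that the run determines the marker. Let $s$ be the longest common suffix of $p$ and $q$, and $t$ their longest common prefix. Both are shorter than $m$, because $p\neq q$. So in an occurrence of $qp^iq$ the periodicity breaks inside each copy of $q$, and the run is exactly $sp^it$. Likewise, the run of an occurrence of $u_i^{-1}$ is $(sp^it)^{-1}$. Thus the length of the run determines $i$. The word it spells then determines the sign, since no nonempty reduced word equals its inverse. Finally, its position determines the position of the marker.

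(b) Take the point as the origin. A marker has length at least $6m$, so a marker containing $0$ contains $[0,3m]$ or $[-3m,0]$. Its core then contains $[m,2m]$ or $[-2m,-m]$. By (a), each alternative holds for at most one marker.

(c) The word $w$ consists of blocks $p$ and $q$ of length $m$, and no two blocks $q$ are adjacent. The core of any marker in $w$ has length at least $4m$. It therefore contains two consecutive whole blocks, and hence a block $p$. That block lies in the core of one of the displayed markers, so the two markers coincide by (a).
\end{proof}

For $i\ge4$, define a map of sets $\sigma_i\colon F\to F*\langle z\rangle$ as follows.
\begin{quote}
To obtain $\sigma_i(g)$ from the reduced word $g$, simultaneously insert $z$ just before each occurrence of $u_i$, and $z^{-1}$ just after each occurrence of $u_i^{-1}$.
\end{quote}
No place receives two insertions, since $u_i^{-1}u_i$ is not reduced. Clearly $\sigma_i(1)=1$ and $\sigma_i(g^{-1})=\sigma_i(g)^{-1}$. The map $\sigma_i$ is injective, because setting $z=1$ recovers $g$.

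\begin{lemma}\label{insert}
For any $g,h\in F$, the equality $\sigma_i(gh)=\sigma_i(g)\sigma_i(h)$ holds for all but at most six values of $i$.
\end{lemma}

\begin{proof}
First suppose that $gh$ has no cancellation. The equality holds whenever each $i$-marker of $gh$ lies entirely in $g$ or entirely in $h$. By Lemma~\ref{markers}(b), applied to the point where $g$ meets $h$, this is so for all but at most two values of $i$.

In general, write $g=g'c$, $h=c^{-1}h'$ and $gh=g'h'$, with no cancellation in any of the three right-hand sides. Applying the first case three times gives, for all but at most six values of $i$,
\[
\sigma_i(g)\sigma_i(h)
=\sigma_i(g')\sigma_i(c)\,\sigma_i(c)^{-1}\sigma_i(h')
=\sigma_i(g')\sigma_i(h')
=\sigma_i(gh).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{test}]
Choose $\bar g$ in $F$ with $F\models\psi(w,\bar g)$. Evaluating the terms of $\psi$ at $(w,\bar g)$ involves $k$ multiplications. The set $\{4,\dots,N\}$ has $6k+1$ elements, so by Lemma~\ref{insert} it contains an $i$ such that $\sigma=\sigma_i$ respects all $k$ of these multiplications. The map $\sigma$ also respects $1$ and inverses. By induction on terms,
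\[
\tau(\sigma(w),\sigma(\bar g))=\sigma(\tau(w,\bar g))
\]
for every term $\tau$ occurring in $\psi$. Since $\sigma$ is injective, each equation in $\psi$ has the same truth value at $(\sigma(w),\sigma(\bar g))$ as at $(w,\bar g)$. Hence $F*\langle z\rangle\models\theta(\sigma(w))$.

By Lemma~\ref{markers}(c), $\sigma(w)=rzr'$ for some $r,r'\in F$. The automorphism of $F*\langle z\rangle$ that fixes $F$ and sends $z$ to $r^{-1}z(r')^{-1}$ carries $\sigma(w)$ to $z$. Therefore $F*\langle z\rangle\models\theta(z)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{end}

Suppose that $U$ is a model complete theory whose universal consequences are exactly the universal sentences true in $F_2$. By Robinson's criterion, there is an existential formula $\phi(x)$ that is equivalent modulo $U$ to ``$x$ is not a square''. Let $\theta(x)$ be the formula
\[
\phi(x)\vee\exists y\,(x=y^2),
\]
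written in existential form. Then $U\models\forall x\,\theta(x)$.

We claim that $\theta(z)$ fails in $G=F_2*\langle z\rangle$. The universal sentence $\forall y\,\neg\phi(y^2)$ follows from $U$. It therefore holds in $F_2$, and hence in $G$, which embeds in $F_2$. So $\phi(z^2)$ fails in $G$. The endomorphism of $G$ that fixes $F_2$ and sends $z$ to $z^2$ is injective, so it preserves existential formulas. Thus $\phi(z)$ fails too. Also $z$ is not a square, since its exponent sum in $z$ is odd. This proves the claim.

By Proposition~\ref{test}, there is therefore an $N$ such that $F_2$ satisfies
\[
\forall a\,\forall b\,
\Bigl(\bigl(\theta(w_N(a,b))\wedge\theta(w_N(a,b^{-1}))\bigr)\rightarrow ab=ba\Bigr).
\]
Since $\theta$ is existential, this sentence is logically equivalent to a universal one, so it follows from $U$. Together with $U\models\forall x\,\theta(x)$, it gives $U\models\forall a\,\forall b\,(ab=ba)$. This universal sentence is false in $F_2$, a contradiction. \qed

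\end{document}
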